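\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\disc}{\mathscr D}
\newcommand{\wass}{\mathscr W}
\newcommand{\HH}{\mathcal H}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}

\title[Sharp propagation of chaos for topological models]{Sharp rates of propagation of chaos for topological models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ agents following the deterministic Cucker--Smale dynamics with rank-dependent weights. For bounded, compactly supported data and any weight of bounded variation, we prove that the $s$-particle marginal is within Wasserstein distance $C\sqrt{s/N}$ of the tensorized kinetic solution, in every dimension. If the datum has finite Fisher information and the derivative of the weight has bounded variation, the bound improves to $Cs/N$. Both rates are optimal in $s$ and $N$. For intermediate regularity we find the optimal power of $N$. We also improve the rate of convergence to the pressureless Euler system.
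\end{abstract}

\keywords{propagation of chaos, topological interaction, Cucker--Smale model, discrepancy, relative entropy}
\maketitle
\tableofcontents

\section{Introduction}

In the Cucker--Smale description of a flock \cite{CS}, each agent relaxes its velocity towards those of the others, with weights depending on their distance. Field observations of starlings \cite{Bal} indicate that what matters is instead the rank: whether the other bird is the first, the second or the hundredth closest. Interactions of this kind are called topological.

For topological jump processes, propagation of chaos was proved in \cite{DP,DPR}. The deterministic model is due to Haskovec \cite{H}. Its force is discontinuous and is not a sum of pair interactions, so Dobrushin's argument \cite{Do} does not apply. Benedetto, Caglioti and Rossi \cite{BCR} constructed the dynamics and proved the mean-field limit by means of the discrepancy distance. Benedetto, Paul and Rossi \cite{BPR} then proved propagation of chaos for Lipschitz weights and bounded data. Their bound on the $s$-particle marginal is of order $sN^{-1/4}$ for $d=1$, $sN^{-1/4}\sqrt{\log N}$ for $d=2$, and $sN^{-1/(2d)}$ for $d\ge3$. To our knowledge it is the best available for this model.

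Better rates are known for other systems. The order $N^{-1/2}$ holds, even uniformly in time in a moving frame, for the metric Cucker--Smale and Motsch--Tadmor models \cite{GV,KRT}. Lacker \cite{L} showed that for interacting diffusions the sharp order is $s/N$, and Arnese and Lacker \cite{AL} extended this to non-pairwise drifts with six bounded derivatives. Both works need a non-degenerate noise. Weak errors of order $1/N$ were obtained in \cite{CST} for smooth coefficients, in \cite{BJ} for one-dimensional rank-based diffusions, and in \cite{Du} for deterministic dynamics with smooth pair forces. None of these results covers the topological model.

Here we determine the sharp rates for this model. Under the assumptions of \cite{BPR} the answer is $\sqrt{s/N}$ in every dimension, and this bound remains valid for discontinuous and non-monotone weights. With one derivative on the square root of the datum and two on the weight, the answer is $s/N$. With fractional regularity $\alpha\in(0,1)$, the order in $N$ is $N^{-(1+\alpha)/2}$.

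The first bound follows the coupling scheme of \cite{BCR,BPR}. We avoid the passage through the Wasserstein distance of empirical measures by using a discrepancy that also records momentum, and we estimate it by Vapnik--Chervonenkis theory. Related arguments for rough metric interactions appear in \cite{Ho,ChS,CCHS}. The second bound is the main difficulty. As in \cite{AL,CST}, we expand the force around the limit. To control the quadratic term we use relative entropy, in the spirit of Jabin and Wang \cite{JW}, together with decoupling \cite{dG}. The method of \cite{JW} requires exponential integrability of $\nabla_v\log f$, which is not available for compactly supported data. We therefore compare the particles with a density smoothed at the fluctuation scale $N^{-1/2}$, and we run Gr\"onwall's argument along each trajectory, with a random coefficient controlled by the first bound.

Section \ref{sec:2} presents the model. Sections \ref{sec:3} and \ref{sec:4} contain the two upper bounds, and Section \ref{sec:5} the lower bounds. Section \ref{sec:6} deals with monokinetic data. The entropy estimate is proved in the Appendix.

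\section{Model and general framework}\label{sec:2}

We write $z=(x,v)$, $z'=(x',v')$, and so on, for points of $\R^d\times\R^d$, and $Z_s=(z_1,\dots,z_s)$. Throughout, the weight $K\colon[0,1]\to[0,\infty)$ has bounded variation, and $\|K\|_{BV}=\sup|K|+\operatorname{Var}K$. For a probability measure $\mu$ on $\R^{2d}$, the rank of $x'$ seen from $x$ and the force are
\[
m_\mu(x,x')=\mu\{z'':|x''-x|\le|x'-x|\},\qquad
W[\mu](z)=\int K\big(m_\mu(x,x')\big)(v'-v)\,\mu(\de z').
\]
With $\mu=\frac1N\sum_j\delta_{z_j}$ and $p_{ij}=K(m_\mu(x_i,x_j))$, the agents obey
\begin{equation}\label{eq:part}
\dot x_i=v_i,\qquad \dot v_i=W[\mu](z_i)=\frac1N\sum_{j=1}^Np_{ij}(v_j-v_i).
\end{equation}
The choice $K=\one_{[0,\theta]}$ makes each agent align with the $\lfloor\theta N\rfloor$ agents closest to it. The kinetic equation is
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(W[f_t]f)=0.
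\end{equation}
Set
\[
\gamma=\int_0^1K,\qquad \gamma_N=\frac1N\sum_{k=2}^NK(k/N),\qquad\text{so that}\quad|\gamma_N-\gamma|\le\frac{\|K\|_{BV}}N .
\]
Outside the null set where two distances from the same agent coincide, the ranks seen from each agent are $1/N,\dots,N/N$. In particular $\frac1N\sum_{j\ne i}p_{ij}=\gamma_N$.

The vector field in \eqref{eq:part} is linear on each of finitely many cells cut out by quadrics in the position variables. It is therefore locally $BV$, with linear growth and constant divergence $-dN\gamma_N$. By Ambrosio's theorem \cite{A}, such a field has a unique regular Lagrangian flow $Z_N(t,\cdot)$, defined for almost every initial point. Moreover, the associated Liouville equation has a unique bounded solution for each bounded datum, namely its push-forward by the flow. In particular,
\begin{equation}\label{eq:jac}
Z_N(t,\cdot)_\#\mathrm{Leb}=\e^{dN\gamma_Nt}\,\mathrm{Leb}.
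\end{equation}
For the weights considered in \cite{BCR}, this is the flow constructed there. Since $K\ge0$, the quantity $\max_i|v_i|$ does not increase.

We denote by $F_N(t)$ the solution of the Liouville equation with datum $f_0^{\otimes N}$, by $F_{N:s}(t)$ its $s$-particle marginal, and by $\E$ the expectation over the initial data. The law $F_N(t)$ is symmetric and absolutely continuous.

Fix $T>0$, let $\bar B_R$ be the closed ball of radius $R$ centered at the origin, and put $\Omega=\bar B_R\times\bar B_R$. A \emph{regular solution} of \eqref{eq:kin} is a family $(f_t)_{t\in[0,T]}$ of probability measures on some $\Omega$, with spatial densities bounded by a constant $\bar\rho$, such that $f_t=(\Psi_{t,0})_\#f_0$. Here $\Psi_{t,\tau}$ is the flow from time $\tau$ to time $t$ of the field $(v,W[f_t])$, which is Lipschitz by Lemma \ref{lem:stab} below. We take $R$ so large that the agents also stay in $\Omega$ up to time $T$.

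The Wasserstein distance $\wass_1$ on $\R^{2ds}$ is taken with respect to the Euclidean norm. The quantity we study is
\[
w_{N,s}(t)=\wass_1\big(F_{N:s}(t),f_t^{\otimes s}\big)=\sup_{\operatorname{Lip}\Phi\le1}\int\Phi\,\big(\de F_{N:s}(t)-\de f_t^{\otimes s}\big).
\]
The result to be improved is \cite[Theorem 2]{BPR}. It states that, if $K$ is positive, Lipschitz and non-increasing, and $f_0$ is bounded with compact support, then
\begin{equation}\label{eq:old}
\sup_{t\le T}w_{N,s}(t)\le Cs\sqrt{C_d(N)},
\end{equation}
where $C_1(N)=N^{-1/2}$, $C_2(N)=N^{-1/2}\log N$, and $C_d(N)=N^{-1/d}$ for $d\ge3$.

The letters $C,c$ denote positive constants that never depend on $N$ or $s$. In the upper bounds they depend only on $d,T,R,\bar\rho,\|K\|_{BV}$ and, in Section \ref{sec:4} and the Appendix, on the constants in the regularity assumptions.

\section{Convergence of the marginals}\label{sec:3}

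\begin{thm}[Bounded data]\label{thm:1}
Let $K\ge0$ have bounded variation, and let $f_0$ be a bounded probability density supported in $\bar B_{R_x}\times\bar B_{R_v}$. Then \eqref{eq:kin} has a unique regular solution with datum $f_0$, and for all $1\le s\le N$
\[
\sup_{t\in[0,T]}\wass_1\big(F_{N:s}(t),f_t^{\otimes s}\big)\le C\sqrt{\frac sN},
\]
where $C$ depends only on $d,T,R_x,R_v,\|f_0\|_\infty$ and $\|K\|_{BV}$.
\end{thm}

\begin{oss}
For $d=3$ this replaces $sN^{-1/6}$ in \eqref{eq:old} by $s^{1/2}N^{-1/2}$, under weaker assumptions. Proposition \ref{prop:coupling} below gives the same rate for every $\wass_p$ with $p<\infty$, and on path space. As in \cite{BPR}, the constant grows with $T$.
\end{oss}

By a \emph{ball} we mean an open or closed ball of $\R^d$, including a point, the empty set and $\R^d$ itself. For probability measures on $\Omega$ we define
\[
\disc(\mu,f)=\sup_{B\text{ ball}}\Big(\Big|\int\one_B(x)\de(\mu-f)\Big|+\Big|\int\one_B(x)\,v\de(\mu-f)\Big|\Big).
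\]
The first term is the discrepancy used in \cite{BCR,BPR}. If $\chi\colon[0,\infty)\to\R$ has bounded variation and $\lambda$ is a finite vector measure on $\R^d$, then
\begin{equation}\label{eq:radial}
\Big|\int\chi(|x'-x|)\,\lambda(\de x')\Big|\le C\|\chi\|_{BV}\sup_{B\text{ ball}}|\lambda(B)|.
\end{equation}
Indeed, $\chi$ is a difference of two nonnegative non-increasing functions, and their superlevel sets define balls centered at $x$.

Let $\|X\|_\psi=\inf\{a>0:\E\,\e^{X^2/a^2}\le2\}$ be the sub-Gaussian norm. Balls have Vapnik--Chervonenkis dimension $d+1$. The entropy bound for such classes, symmetrization and the bounded differences inequality give the following classical estimates (see \cite[Sections 2.3, 2.6 and 2.14]{VW} and \cite[Chapters 6 and 13]{BLM}).

\begin{prop}\label{prop:vc}
Let $C$ denote a constant depending only on $d$ and $R$.
\begin{enumerate}[i)]
\item If $\bar\mu$ is the empirical measure of $n$ independent points with law $f$ on $\Omega$, then $\|\disc(\bar\mu,f)\|_\psi\le Cn^{-1/2}$.
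\item If $z_1,\dots,z_n\in\Omega$ are fixed and $\omega_j$ are independent uniform signs, then
$\big\|\sup_B\big|\frac1n\sum_j\omega_jv_j\one_B(x_j)\big|\big\|_\psi\le Cn^{-1/2}$.
\end{enumerate}
\end{prop}

The next lemma collects the deterministic estimates. Item iii) is a variant of \cite[Proposition 2.5]{BCR}.

\begin{lem}\label{lem:stab}
Let $f,\mu,\bar\mu$ be probability measures on $\Omega$, and let the spatial density of $f$ be bounded by $\bar\rho$.
\begin{enumerate}[i)]
\item The function $m_f$ is $C$-Lipschitz on $\R^d\times\R^d$. For each $x$, the law of $m_f(x,x')$ under $f(\de z')$ is uniform on $[0,1]$. Moreover $W[f](z)=A(x)-\gamma v$, where $A(x)=\int K(m_f(x,x'))v'f(\de z')$ is bounded and $C$-Lipschitz on $\R^d$.
\item $|W[\mu](z)-W[f](z)|\le C\disc(\mu,f)$ for $x\in\R^d$ and $|v|\le R$.
\item If $\mu$ and $\bar\mu$ have a coupling with $|z-\bar z|\le\delta$ almost surely, then $\disc(\mu,f)\le C(\delta+\disc(\bar\mu,f))$.
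\end{enumerate}
\end{lem}

\begin{proof}
By convexity, any sphere meets $\bar B_R$ in a set of area at most that of $\partial\bar B_R$. Hence, for all $x$, $r$ and $u\ge0$,
\begin{equation}\label{eq:shell}
f\{z':r\le|x'-x|\le r+u\}\le Cu.
\end{equation}
The ball of center $y$ through $y'$ lies in the ball of center $x$ and radius $|x-x'|+2|x-y|+|x'-y'|$. So \eqref{eq:shell} shows that $m_f$ is Lipschitz. It also shows that $|x'-x|$ has a continuous distribution function, which gives the uniform law and the formula for $W[f]$.

If $m'$ takes values in $[0,1]$ and $|m'(x')-m_f(x,x')|\le u$ for all $x'$, the uniform law gives
\begin{equation}\label{eq:osc}
\int\big|K(m'(x'))-K(m_f(x,x'))\big|f(\de z')\le\int_0^1\operatorname*{osc}_{|\theta'-\theta|\le u}K(\theta')\de\theta\le2u\operatorname{Var}K.
\end{equation}
The choice $m'=m_f(y,\cdot)$ proves that $A$ is Lipschitz.

For ii), write
\[
W[\mu](z)-W[f](z)=\int K(m_\mu)(v'-v)\de(\mu-f)+\int\big(K(m_\mu)-K(m_f)\big)(v'-v)\de f.
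\]
Since $m_\mu(x,x')$ is a monotone function of $|x'-x|$, the first term is bounded by \eqref{eq:radial}. Since $|m_\mu-m_f|\le\disc(\mu,f)$, the second is bounded by \eqref{eq:osc}.

For iii), fix a ball $B$. If $\one_B(x)\ne\one_B(\bar x)$, then $\bar x$ lies in a shell of width $2\delta$. This shell is a difference of two balls, so its $\bar\mu$-measure is at most $C\delta+2\disc(\bar\mu,f)$ by \eqref{eq:shell}. Thus $\disc(\mu,\bar\mu)\le C(\delta+\disc(\bar\mu,f))$, and the claim follows.
\end{proof}

For $J\subset\{1,\dots,N\}$, let $\mu_J(t)$ be the empirical measure of the agents with labels in $J$. Let $\mu(t)$ be that of all the agents.

\begin{prop}\label{prop:coupling}
Let $f$ be a regular solution and $\eps\ge0$. Let $(z_i(0),\bar z_i(0))$ be i.i.d.\ pairs such that $z_i(0)$ has a bounded density, $\bar z_i(0)$ has law $f_0$, and $|z_i(0)-\bar z_i(0)|\le\eps$. Let $z_i(t)\in\Omega$ solve \eqref{eq:part}, and put $\bar z_i(t)=\Psi_{t,0}\bar z_i(0)$. Then, for $t\le T$ and $J\ne\emptyset$,
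\begin{gather}
\Big\|\max_i\sup_{\tau\le T}|z_i(\tau)-\bar z_i(\tau)|\Big\|_\psi\le C(\eps+N^{-1/2}),\label{eq:delta}\\
\|\disc(\mu_J(t),f_t)\|_\psi\le C(\eps+|J|^{-1/2}).\label{eq:discJ}
\end{gather}
\end{prop}

\begin{proof}
Let $\delta(t)=\max_i|z_i(t)-\bar z_i(t)|$, and let $\bar\mu(t)$ be the empirical measure of the $\bar z_i(t)$. By the three items of Lemma \ref{lem:stab},
\[
|W[\mu(t)](z_i)-W[f_t](\bar z_i)|\le C\disc(\mu(t),f_t)+C\delta(t)\le C\disc(\bar\mu(t),f_t)+C\delta(t).
\]
Gr\"onwall's lemma gives
\[
\sup_{t\le T}\delta(t)\le C\eps+C\int_0^T\disc(\bar\mu(t),f_t)\de t .
\]
The points $\bar z_i(t)$ are independent with law $f_t$. So Proposition \ref{prop:vc} and the triangle inequality for $\|\cdot\|_\psi$ yield \eqref{eq:delta}. To get \eqref{eq:discJ}, apply Lemma \ref{lem:stab} iii) and Proposition \ref{prop:vc} to the labels in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
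We first construct a solution. Consider the fields $A\colon[0,T]\times\R^d\to\R^d$ with $|A|\le\gamma R_v$ and Lipschitz constant at most $C_0$ in $(t,x)$. They form a convex set, compact for locally uniform convergence. The flow of $(v,A-\gamma v)$ preserves the condition $|v|\le R_v$ and has Jacobian $\e^{-d\gamma t}$. It therefore transports $f_0$ to a density $f^A_t\le\e^{d\gamma t}\|f_0\|_\infty$ supported in $\bar B_{R_x+tR_v}\times\bar B_{R_v}$.

The new field $\tilde A_t(x)=W[f_t^A](x,0)$ is bounded by $\gamma R_v$. By Lemma \ref{lem:stab}, it is Lipschitz in $x$, and
\[
|\tilde A_t-\tilde A_{t'}|\le C\disc(f^A_t,f^A_{t'})\le C|t-t'|,
\]
with constants independent of $C_0$. The same lemma shows that $A\mapsto\tilde A$ is continuous. For $C_0$ large, the Schauder--Tychonoff theorem gives a fixed point. This is a regular solution, with $R=R_x+(1+T)R_v$ and $\bar\rho=|\bar B_{R_v}|\e^{d\gamma T}\|f_0\|_\infty$.

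Now apply Proposition \ref{prop:coupling} with $\eps=0$. The pair $(Z_s(t),\bar Z_s(t))$ is a coupling of $F_{N:s}(t)$ and $f_t^{\otimes s}$, so
\[
w_{N,s}(t)\le\sqrt s\,\E\max_i|z_i(t)-\bar z_i(t)|\le C\sqrt{s/N}.
\]
This argument shows that every regular solution with datum $f_0$ is the limit of $F_{N:1}$, which proves uniqueness.
\end{proof}

\section{Faster convergence for regular data}\label{sec:4}

Let $K$ be Lipschitz, extended by constants outside $[0,1]$. Given $\alpha\in(0,1]$, we assume that for some $L$ and all $u\in\R$, $y\in\R^{2d}$,
\begin{align}
\|K'(\cdot+u)-K'\|_{L^1(\R)}&\le L|u|^\alpha,\label{eq:HK}\\
\big\|\sqrt{f_0}(\cdot+y)-\sqrt{f_0}\big\|_{L^2(\R^{2d})}&\le L|y|^\alpha.\label{eq:Hf}
\end{align}

\begin{thm}[Regular data]\label{thm:2}
In the setting of Theorem \ref{thm:1}, let $K$ be Lipschitz and assume \eqref{eq:HK} and \eqref{eq:Hf}. Then, for all $1\le s\le N$,
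\[
\sup_{t\in[0,T]}\wass_1\big(F_{N:s}(t),f_t^{\otimes s}\big)\le C\,\frac s{N^{(1+\alpha)/2}},
\]
where $C$ now depends also on $\alpha$, $L$ and $\operatorname{Lip}K$.
\end{thm}

\begin{oss}
For $\alpha=1$ the bound is $Cs/N$. The assumptions then say that $K'$ has bounded variation and that $f_0$ has finite Fisher information. They hold if $K$ is $C^2$ or piecewise linear and $f_0$ is any compactly supported density in $C^2(\R^{2d})$, because then $|\nabla f_0|^2\le Cf_0$.
\end{oss}

In this section and in the Appendix we set
\[
h=N^{-1/2},\qquad\HH=Nh^{2\alpha}=N^{1-\alpha}\ge1,
\]
and we use \eqref{eq:discJ} with $\eps=0$. The main ingredient is the following relative entropy bound, written in dual form. Its proof is in the Appendix.

\begin{prop}\label{prop:entropy}
In the setting of Theorem \ref{thm:1}, assume \eqref{eq:Hf}. There are probability densities $g_t$ on $\R^{2d}$, depending on $N$, such that $\|\sqrt{f_t}-\sqrt{g_t}\|_{L^2}\le Ch^\alpha$ and
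\[
\E\,Y(Z_N(t))\le C\HH+\log\int\e^Yg_t^{\otimes N}\de Z_N
\]
for all $t\le T$ and all measurable $Y\ge0$.
\end{prop}

It implies that a positive fraction of the agents behaves like an independent sample, even for test functions that depend on the other agents. Below, $Z_J=(z_j)_{j\in J}$, and all agents are evaluated at a fixed time $t$.

\begin{lem}\label{lem:dec}
Under the assumptions of Proposition \ref{prop:entropy}, let $J,I_1,\dots,I_n$ be disjoint sets of labels, with $|I_b|=s$ and $ns\ge N/8$. Let $G(Z_J;Z_s)$ be measurable, with $|G(Z_J;\cdot)|\le\Gamma(Z_J)$ on $\Omega^s$. Then
\[
\E\,\Big|\frac1n\sum_{b=1}^nG(Z_J;Z_{I_b})-\int G(Z_J;\cdot)\de f_t^{\otimes s}\Big|\le C\sqrt s\,h^\alpha\,(\E\,\Gamma^2)^{1/2}.
\]
\end{lem}

\begin{proof}
We may set $G=0$ for $Z_s\notin\Omega^s$. Define
\[
S=\frac1\Gamma\Big(\frac1n\sum_bG(Z_J;Z_{I_b})-\int G(Z_J;\cdot)\de g_t^{\otimes s}\Big),
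\]
with $S=0$ where $\Gamma=0$. Under $g_t^{\otimes N}$ and conditionally on $Z_J$, Hoeffding's inequality bounds the probability that $|S|>u$ by $2\e^{-nu^2/2}$. Hence $\int\e^{nS^2/4}g_t^{\otimes N}\le3$, and Proposition \ref{prop:entropy} gives
\[
\E S^2\le C\HH/n\le Csh^{2\alpha}.
\]
The squared Hellinger distance is subadditive on products, so
\[
\|f_t^{\otimes s}-g_t^{\otimes s}\|_{L^1}\le2\sqrt s\,\|\sqrt{f_t}-\sqrt{g_t}\|_{L^2}\le C\sqrt s\,h^\alpha.
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{oss}
Taking $J=\emptyset$, we obtain convergence in total variation: $\|F_{N:s}(t)-f_t^{\otimes s}\|_{L^1}\le C\sqrt s\,N^{-\alpha/2}$. This holds under \eqref{eq:Hf} alone, for every weight of bounded variation.
\end{oss}

We next show that the error in the force,
\[
E_i(t)=W[\mu(t)](z_i(t))-W[f_t](z_i(t)),
\]
is a pair interaction up to a remainder of the right size.

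\begin{lem}\label{lem:lin}
Under the assumptions of Theorem \ref{thm:2}, let $N\ge8$ and $t\le T$. There is a deterministic kernel $a_t(z,z')$ on $\Omega^2$, bounded by $C$ and $C$-Lipschitz in $z'$, such that
\begin{equation}\label{eq:adisc}
\Big|\int a_t(z,\cdot)\de(\mu'-f_t)\Big|\le C\disc(\mu',f_t)
\end{equation}
for all $z\in\Omega$ and all probability measures $\mu'$ on $\Omega$, and
\begin{equation}\label{eq:lin}
\E\,\Big|E_i-\int a_t(z_i,\cdot)\de(\mu-f_t)\Big|\le Ch^{1+\alpha}.
\end{equation}
\end{lem}

\begin{proof}
We drop the time and write $m=m_f$, $\nu=\mu-f$, $\disc=\disc(\mu,f)$. By symmetry we may take $i=1$.

\emph{Smoothing the weight.} Let $\tilde K$ be the convolution of $K$ with an even mollifier at scale $h$. Then $|\tilde K|+|\tilde K'|\le C$. From \eqref{eq:HK} and the identity
\[
K(\theta+u)+K(\theta-u)-2K(\theta)=\int_0^u\big(K'(\theta+r)-K'(\theta-r)\big)\de r
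\]
we get $\|\tilde K-K\|_{L^1(\R)}\le Ch^{1+\alpha}$. Since the derivative of the mollifier has zero integral, \eqref{eq:HK} also gives $\|\tilde K''\|_{L^1(\R)}\le Ch^{\alpha-1}$.

Ranks are uniform on $[0,1]$ under $f$, and almost surely uniform on $\{1/N,\dots,1\}$ under $\mu$. Hence replacing $K$ by $\tilde K$ changes $E_1$ by at most
\[
C\|\tilde K-K\|_{L^1}+\frac CN\sum_{k=1}^N|\tilde K-K|(k/N)\le Ch^{1+\alpha}+\frac CN\le Ch^{1+\alpha}.
\]

\emph{Taylor expansion.} Let $\eta_j=m_\mu(x_1,x_j)-m(x_1,x_j)$, so that $|\eta_j|\le\disc$. If $m_\mu(x_1,x_j)=k/N$, then
\[
\big|\tilde K(k/N)-\tilde K(m(x_1,x_j))-\tilde K'(m(x_1,x_j))\eta_j\big|\le\disc\int_{|\theta-k/N|\le\disc}|\tilde K''(\theta)|\de\theta .
\]
Each $\theta$ belongs to at most $2N\disc+1$ of these intervals. The average over $j$ is therefore at most $C\disc(\disc+h^2)h^{\alpha-1}$, whose expectation is at most $Ch^{1+\alpha}$ by \eqref{eq:discJ}. Define
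\begin{align*}
q(z;z',z'')&=\tilde K'(m(x,x'))\,(v'-v)\,\one\{|x''-x|\le|x'-x|\},\\
a(z,z')&=\tilde K(m(x,x'))(v'-v)+\int q(z;z'',z')f(\de z'').
\end{align*}
Since $\eta_j=\int\one\{|x''-x_1|\le|x_j-x_1|\}\nu(\de z'')$, we have shown that
\[
E_1=\int a(z_1,\cdot)\de\nu+Q+r,\qquad Q=\iint q(z_1;z',z'')\,\nu(\de z')\nu(\de z''),
\]
with $\E|r|\le Ch^{1+\alpha}$. The first term of $a$ is Lipschitz in $z'$ by Lemma \ref{lem:stab}, and the second by \eqref{eq:shell}. The bound \eqref{eq:adisc} follows from \eqref{eq:radial} and the definition of $\disc$.

\emph{The quadratic term.} Let $\bar q$ be $q$ centered with respect to $f$ in both $z'$ and $z''$, so that $Q=N^{-2}\sum_{j,k}\bar q(z_1;z_j,z_k)$. The terms in which $1,j,k$ are not distinct contribute $O(1/N)$. The mean of the other terms equals the mean of
\[
Q_J=\iint q(z_1;z',z'')\,(\mu_I-f)(\de z')\,(\mu_J-f)(\de z'')
\]
over all partitions $\{2,\dots,N\}=I\cup J$ with $|J|=\lfloor N/2\rfloor$. Apply Lemma \ref{lem:dec} with $s=1$, with the elements of $I$ as blocks and with $J\cup\{1\}$ in place of $J$, to the components of
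\[
G(z_1,Z_J;z')=\int q(z_1;z',z'')(\mu_J-f)(\de z'').
\]
Here $|G|\le C\disc(\mu_J,f)$, so \eqref{eq:discJ} gives $\E|Q_J|\le Ch^\alpha h$. This proves \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $N<8$ or $s>N/4$, the bound follows from Theorem \ref{thm:1}. We assume the contrary.

Fix $t$ and a $1$-Lipschitz function $\Phi$ on $\R^{2ds}$. Put
\[
\Phi_\tau(Z_s)=\Phi(\Psi_{t,\tau}z_1,\dots,\Psi_{t,\tau}z_s).
\]
This function is $C$-Lipschitz in $Z_s$, locally Lipschitz in $(\tau,Z_s)$, and constant along the mean-field characteristics. Since $F_{N:s}(\tau)$ is absolutely continuous, Rademacher's theorem allows us to differentiate it along almost every trajectory of the agents. With $\phi_i=\nabla_{v_i}\Phi_\tau$ we obtain
\begin{equation}\label{eq:duhamel}
\int\Phi\,\big(\de F_{N:s}(t)-\de f_t^{\otimes s}\big)=\int_0^t\E\sum_{i=1}^s\phi_i(Z_s(\tau))\cdot E_i(\tau)\de\tau .
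\end{equation}
Note that $\sum_i|\phi_i|^2\le C$, and hence $\sum_i|\phi_i|\le C\sqrt s$.

Fix $\tau$. For a probability measure $\mu'$ on $\Omega$ set
\[
U(\mu';Z_s)=\sum_{i=1}^s\phi_i(Z_s)\cdot\int a_\tau(z_i,\cdot)\de(\mu'-f_\tau).
\]
By \eqref{eq:adisc}, $|U(\mu';\cdot)|\le C\sqrt s\,\disc(\mu',f_\tau)$ on $\Omega^s$. By \eqref{eq:lin}, the integrand in \eqref{eq:duhamel} equals $\E\,U(\mu;Z_s)+O(sh^{1+\alpha})$. Let $I_1=\{1,\dots,s\}$, and let $J$ consist of the last $\lfloor N/2\rfloor$ labels. Since $U$ is affine in $\mu'$ and $F_N$ is symmetric,
\[
\E\,U(\mu;Z_s)=\frac sN\,\E\,U(\mu_{I_1};Z_s)+\frac{N-s}N\,\E\,U(\mu_J;Z_s).
\]
By \eqref{eq:discJ}, the first term is at most $C\frac sN\sqrt s\,s^{-1/2}=Cs/N$ in absolute value.

For the second term, choose disjoint blocks $I_1,\dots,I_n$ of size $s$ outside $J$, with $ns\ge N/4$. The variables $U(\mu_J;Z_{I_b})$ all have the same expectation. Lemma \ref{lem:dec} and \eqref{eq:discJ} then give
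\[
\Big|\E\,U(\mu_J;Z_s)-\E\int U(\mu_J;\cdot)\de f_\tau^{\otimes s}\Big|\le C\sqrt s\,h^\alpha\cdot\sqrt s\,h=Csh^{1+\alpha}.
\]
Finally,
\[
\E\int U(\mu_J;\cdot)\de f_\tau^{\otimes s}=\int\chi\,\big(\de F_{N:1}(\tau)-\de f_\tau\big),\qquad
\chi(z')=\int\sum_{i=1}^s\phi_i\cdot a_\tau(z_i,z')\de f_\tau^{\otimes s},
\]
and $\chi$ is $C\sqrt s$-Lipschitz on $\Omega$. Taking the supremum over $\Phi$ in \eqref{eq:duhamel}, we arrive at
\[
w_{N,s}(t)\le C\int_0^t\big(\sqrt s\,w_{N,1}(\tau)+sh^{1+\alpha}\big)\de\tau .
\]
For $s=1$, Gr\"onwall's lemma gives $w_{N,1}\le Ch^{1+\alpha}$. Inserting this bound proves the theorem for all $s$.
\end{proof}

\section{Optimality of the rates}\label{sec:5}

\begin{thm}[Lower bounds]\label{thm:3}
The following inequalities hold for all large $N$ and all $1\le s\le N$, with $c>0$ independent of $N$ and $s$.
\begin{enumerate}[i)]
\item Let $K\equiv1$ and $t>0$. For every bounded, compactly supported density $f_0$ that is even in $v$, one has $w_{N,s}(t)\ge cs/N$.
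\item Let $K\equiv1$ and $t>0$. There are densities $f_0^N$, with bounds on the supremum and on the support independent of $N$, for which $w_{N,s}(t)\ge c\sqrt{s/N}$. There is a single bounded, compactly supported $f_0$ for which $w_{N,s}(t)\ge c\sqrt{s/N}/\log^2N$. For each $\alpha\in(0,1)$ there is such an $f_0$ satisfying \eqref{eq:Hf} for which $w_{N,s}(t)\ge c\sqrt s\,N^{-(1+\alpha)/2}$.
\item Let $K=\one_{[0,1/2]}$ and $0<t\le1/6$. There is a density with $\sqrt{f_0}\in C_c^\infty$ for which $w_{N,s}(t)\ge c\sqrt{s/N}$.
\end{enumerate}
\end{thm}

\begin{oss}
The constant weight satisfies the assumptions of \cite{BPR} and of Theorem \ref{thm:2}. So Theorem \ref{thm:1} is optimal in $s$ and $N$ already in the class of \cite{BPR}. Theorem \ref{thm:2} is optimal in $N$ for every $\alpha$, and in both $s$ and $N$ for $\alpha=1$. Items ii) and iii) show that neither the assumption on $f_0$ nor the one on $K$ can be dropped from Theorem \ref{thm:2}.
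\end{oss}

\begin{oss}
The lower bounds concern particular weights; we do not prove them for each $K$. For $0<\alpha<1$ the powers of $s$ in Theorems \ref{thm:2} and \ref{thm:3} differ, and we do not know the optimal one. Densities of bounded variation, such as the uniform density on a ball, satisfy \eqref{eq:Hf} with $\alpha=1/2$. This gives $N^{-3/4}$, and we leave open whether $1/N$ holds for them.
\end{oss}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $K\equiv1$. Let $\xi_i$ be the first component of $v_i(0)$. In i) and ii) it has an even density $p$, and we write $\hat p(y)=\E\cos(y\xi_1)$. Put $b=\e^t-1$ and $u_i=\e^tv_i^1(t)$. Solving \eqref{eq:part} gives
\[
u_i=\xi_i+\frac bN\sum_{j=1}^N\xi_j .
\]
Under $f_t^{\otimes s}$, instead, the $u_i$ are independent with density $p$.

\emph{Proof of i).} Let $|\xi_i|\le R_v$ with $R_v\ge1$. On $[0,1/R_v]$ we have $\frac12\le\hat p\le1$ and $(\log\hat p)'(y)\le-cy$. Put $y=((1+b)R_v\sqrt s)^{-1}$. The function $\Phi=\cos(y\sum_{i\le s}u_i)$ is $1$-Lipschitz in $Z_s$. Its mean under $f_t^{\otimes s}$ is $\hat p(y)^s\ge1-sy^2R_v^2/2\ge\frac12$. Its mean under $F_{N:s}(t)$ is
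\[
\hat p\big(y(1+bs/N)\big)^s\,\hat p(ybs/N)^{N-s}\le\hat p(y)^s\,\e^{-c\,sy^2\,bs/N}.
\]
Since $sy^2$ is a constant, the difference is at least $cs/N$.

\emph{Proof of ii).} Take for $f_0$ the product of $p(v^1)$ and a fixed density in the other variables whose square root is in $C_c^\infty$. We choose
\[
p(\xi)=\kappa\,p_0(\xi)\Big(1+\sum_{l\ge1}a_l\cos(2^l\xi)\Big),\qquad a_l\ge0,\quad\sum_la_l\le\frac12.
\]
Here $p_0$ is an even density with $\sqrt{p_0}\in C_c^\infty(-1,1)$, and $\kappa\in[2/3,2]$ is the normalization. Pick $k=2^j\in[\sqrt N,2\sqrt N)$ and put $y=kb/N$. The function $\Phi=k^{-1}s^{-1/2}\sum_{i\le s}\cos(ku_i)$ is $\e^t$-Lipschitz, and
\[
\E\cos(ku_1)=\hat p(k+y)\,\hat p(y)^{N-1}.
\]
Since $|\hat p_0(\zeta)|\le C\zeta^{-2}$ and $|k-2^l|\ge k/2$ for $l\ne j$, we have, uniformly in the coefficients,
\[
\hat p(k+y')=\tfrac12\kappa a_j\,\hat p_0(y')+O(1/N)\qquad\text{for }|y'|\le1.
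\]
Since $p\ge p_0/3$ and $b/\sqrt N\le y\le2b/\sqrt N$, we also have $0\le\hat p(y)^{N-1}\le1-c$ for large $N$. Hence $\hat p(k)-\E\cos(ku_1)\ge ca_j-C/N$, and
\[
w_{N,s}(t)\ge\sqrt{s/N}\,(ca_j-C/N).
\]
The first claim follows with $a_j=1/2$ and the other coefficients equal to zero. The second follows with $a_l=1/(4l^2)$. For the third, take $a_l=c_\alpha2^{-l\alpha}$ with $c_\alpha$ small. The series is then a Weierstrass function of class $C^{0,\alpha}$, so $\sqrt{f_0}\in C^{0,\alpha}$ and \eqref{eq:Hf} holds.

\emph{Proof of iii).} Let $\varphi$ be an even density on $\bar B_1\times\bar B_1$ with $\sqrt\varphi\in C_c^\infty$, and put
\[
f_0(x,v)=\tfrac12\varphi(x-10e_1,v-2e_1)+\tfrac12\varphi(x+10e_1,v+2e_1).
\]
In both dynamics, speeds and accelerations are at most $3$. Up to time $1/6$ there are thus two groups, of diameter at most $3$ and at distance at least $17$. One has $v^1\ge1/2$ in the right group and $v^1\le-1/2$ in the left one. Let $\phi$ be a Lipschitz function equal to $v^1-2$ on the right group and to $0$ on the left one.

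In the kinetic equation each group has mass $1/2$. So each point gives weight one to its own group and weight zero to the other. Each group conserves its momentum, and $\int\phi\de f_t=0$.

In the particle system, condition on the labels of the right group. Let $n$ be their number, $k=\lfloor N/2\rfloor$, and $P(t)=\sum_i\phi(z_i(t))$. The conditional mean of $P(0)$ is zero. We distinguish two cases.

If $n\ge k$, the right group evolves by itself, and its law is the unique bounded solution of its own Liouville equation. That equation and its datum are invariant under the reflection of all points through $((10+2t)e_1,2e_1)$. So $P(t)$ has conditional mean zero.

If $n<k$, each agent on the right gives weight one to its whole group and to exactly $k-n$ agents on the left. The internal forces cancel, and $\dot P\le-n(k-n)/N$.

Since $n$ is binomial with parameters $N$ and $1/2$, the central limit theorem gives
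\[
\int\phi\de F_{N:1}(t)=\frac{\E P(t)}N\le-\frac t{N^2}\,\E\big[n(k-n)_+\big]\le-\frac{ct}{\sqrt N}.
\]
We conclude by testing with $s^{-1/2}\sum_{i\le s}\phi(z_i)$.
\end{proof}

\section{Monokinetic data and the Euler system}\label{sec:6}

As in \cite{BPR}, suppose that a classical solution $(\rho,u)$ of
\[
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad\partial_tu+(u\cdot\nabla)u=W[f_t](x,u),\qquad f_t=\rho(t,x)\,\delta(v-u(t,x)),
\]
is given on $[0,T]$, with $\rho$ bounded and compactly supported and $u$ bounded and Lipschitz. If $\dot x=u(t,x)$, then $(x,u(t,x))$ is a characteristic of \eqref{eq:kin}. So $f$ is a regular solution in our sense.

Let $\eta$ be a mollifier supported in the unit ball of $\R^{2d}$, and let $\eta_\eps$ be its rescaling. Let $F_N^\eps$ solve the Liouville equation with datum $(f_0*\eta_\eps)^{\otimes N}$.

\begin{thm}[Convergence to the Euler system]
Let $K\ge0$ have bounded variation. For all $0<\eps\le1$ and $1\le s\le N$,
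\[
\sup_{t\in[0,T]}\wass_1\big(F^\eps_{N:s}(t),f_t^{\otimes s}\big)\le C\sqrt s\,\big(N^{-1/2}+\eps\big),
\]
with $C$ independent of $\eps$, $s$ and $N$.
\end{thm}

\begin{oss}
The corresponding bound in \cite[Theorem 3]{BPR} is $Cs(\sqrt{C_d(N)}+\eps^{1/4})$.
\end{oss}

\begin{proof}
Take $z_i(0)=\bar z_i(0)+\eps y_i$, where the $\bar z_i(0)$ have law $f_0$, the $y_i$ have law $\eta$, and all are independent. Choose $R$ large enough for all $\eps\le1$, and apply \eqref{eq:delta} as in the proof of Theorem \ref{thm:1}.
\end{proof}

\section*{Appendix: proof of Proposition \ref{prop:entropy}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use twice the following elementary fact. For fixed $\beta>0$ and $\HH\ge1$,
\begin{equation}\label{eq:tail}
\E\,\e^{\beta X}\le\e^{C\HH}\quad\Longrightarrow\quad\E X_+^2\le C'\HH^2 .
\end{equation}
Indeed, $X$ exceeds $C\HH/\beta+u$ with probability at most $\e^{-\beta u}$.

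\medskip\noindent\emph{Step 1: the reference density.}
Let $\varphi_r(z)=c_dr^{-2d}\e^{-|z|/r}$ be normalized to have integral one, and put $g_0=f_0*\varphi_h$. By the triangle inequality in $L^2(\varphi_r\de y)$ and \eqref{eq:Hf},
\begin{equation}\label{eq:hell}
\big\|\sqrt{f_0*\varphi_r}-\sqrt{f_0}\big\|_{L^2}^2\le\iint\big(\sqrt{f_0(z-y)}-\sqrt{f_0(z)}\big)^2\varphi_r(y)\de y\de z\le Cr^{2\alpha}.
\end{equation}
Since $|\nabla\varphi_h|=\varphi_h/h$, we have $|\nabla\log g_0|\le1/h$. Since $\int\nabla\varphi_h=0$, the Cauchy--Schwarz inequality also gives
\begin{align*}
h|\nabla g_0(z)|&\le\int|f_0(z-y)-g_0(z)|\varphi_h(y)\de y\\
&\le2\sqrt{g_0(z)}\Big(\int\big(\sqrt{f_0(z-y)}-\sqrt{g_0(z)}\big)^2\varphi_h(y)\de y\Big)^{1/2}.
\end{align*}
Together with \eqref{eq:hell}, this yields $\int|\nabla g_0|^2/g_0\le Ch^{2\alpha-2}=C\HH$.

Define $g_t=(\Psi_{t,0})_\#g_0=\e^{d\gamma t}g_0\circ\Psi_{0,t}$ and $\sigma_t=\nabla_v\log g_t$. The same flow transports $f_0$ to $f_t$, so it preserves the Hellinger distance. Thus $\|\sqrt{f_t}-\sqrt{g_t}\|_{L^2}\le Ch^\alpha$. The flow is globally bi-Lipschitz by Lemma \ref{lem:stab}, and $g_t\in W^{1,1}$. Therefore
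\begin{equation}\label{eq:sigma}
|\sigma_t|\le\frac Ch,\qquad\int|\sigma_t|^2g_t\le C\HH,\qquad\int\sigma_t(x,v)g_t(x,v)\de v=0\ \text{ for a.e.\ }x.
\end{equation}

\medskip\noindent\emph{Step 2: the likelihood ratio.}
Along a trajectory of \eqref{eq:part}, set
\[
\ell(t)=\sum_i\log f_0(z_i(0))+dN\gamma_Nt-\sum_i\log g_t(z_i(t)).
\]
By the change of variables \eqref{eq:jac}, for every measurable $Y$,
\begin{equation}\label{eq:change}
\E\,\e^{Y(Z_N(t))-\ell(t)}\le\int\e^Yg_t^{\otimes N}\de Z_N.
\end{equation}
By Jensen's inequality, it suffices to prove that $\E\,\ell_+(t)\le C\HH$.

We begin with $t=0$. Let $u=f_0/g_0$ and $\beta=\alpha/(2d)$. Given $\lambda\ge1$, put $r=h\lambda^{-1/(2d)}$, so that $\varphi_r\le\lambda\varphi_h$. On $\{u>4\lambda\}$ we have $f_0>4f_0*\varphi_r$, and hence $f_0\le4(\sqrt{f_0}-\sqrt{f_0*\varphi_r})^2$. By \eqref{eq:hell},
\[
\int_{\{u>4\lambda\}}f_0\le Ch^{2\alpha}\lambda^{-2\beta},\qquad\text{and so}\qquad\int_{\{u>4\}}u^\beta f_0\le Ch^{2\alpha}.
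\]
The function $u^{1+\beta}-1-(1+\beta)(u-1)$ is at most $C(\sqrt u-1)^2$ for $u\le4$, and at most $u^{1+\beta}$ for $u>4$. Integrating it against $g_0$ gives $\int u^\beta f_0\le1+Ch^{2\alpha}$. Hence $\E\,\e^{\beta\ell(0)}\le\e^{C\HH}$, and by \eqref{eq:tail}
\begin{equation}\label{eq:l0}
\E\,\ell_+(0)^2\le C\HH^2.
\end{equation}

The function $\log g$ is locally Lipschitz in $(t,z)$, and its derivative along the mean-field characteristics is $d\gamma$. Since the law of $z_i(t)$ is absolutely continuous, the chain rule applies along almost every trajectory. It gives
\begin{equation}\label{eq:ell}
\ell(t)=\ell(0)+dN(\gamma_N-\gamma)t-\int_0^tX_\tau\de\tau,\qquad X_t=\sum_i\sigma_t(z_i)\cdot E_i .
\end{equation}
The second term is bounded by $C$.

\medskip\noindent\emph{Step 3: decoupling.}
Fix $t$ and write $W[f_t]=A_t(x)-\gamma v$. Almost surely,
\[
E_i=\frac1N\sum_{j\ne i}p_{ij}v_j-A_t(x_i)+(\gamma-\gamma_N)v_i.
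\]
Let $\omega_1,\dots,\omega_N$ be auxiliary independent uniform signs, with expectation $\E_\omega$. On the whole configuration space, define
\begin{gather*}
b_i^\omega=\frac1N\sum_{j\ne i}(1+\omega_j)p_{ij}v_j-A_t(x_i),\qquad\Lambda^\omega=1+\frac1h\max_i|b_i^\omega|,\\
Y^\omega=\frac1{\Lambda^\omega}\Big|\sum_{i:\,\omega_i=-1}\sigma_t(z_i)\cdot b_i^\omega\Big|,\qquad Y^0=\frac1N\sum_i|\sigma_t(z_i)|.
\end{gather*}
Since $b_i^\omega$ does not depend on $\omega_i$, we have
\[
2\,\E_\omega\big[\one_{\{\omega_i=-1\}}b_i^\omega\big]=E_i-(\gamma-\gamma_N)v_i.
\]
Therefore, along the dynamics,
\begin{equation}\label{eq:X}
|X_t|\le2\,\E_\omega[\Lambda^\omega Y^\omega]+CY^0.
\end{equation}

We claim that, for every $\omega$,
\begin{equation}\label{eq:expmom}
\int\e^{Y^\omega}g_t^{\otimes N}\le\e^{C\HH},\qquad\int\e^{Y^0}g_t^{\otimes N}\le\e^{C\HH}.
\end{equation}
Under $g_t^{\otimes N}$, condition on all the positions and on the velocities $v_j$ with $\omega_j=1$. The weights $p_{ij}$ depend only on the positions, so this fixes all the $b_i^\omega$ and $\Lambda^\omega$. By \eqref{eq:sigma}, the variables
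\[
\zeta_i=\sigma_t(z_i)\cdot b_i^\omega/\Lambda^\omega,\qquad\omega_i=-1,
\]
are conditionally independent and centered, and $|\zeta_i|\le h|\sigma_t(z_i)|\le C$. So the conditional mean of $\e^{\pm\zeta_i}$ is at most $1+Ch^2\theta(x_i)$, where $\theta(x)$ is the conditional mean of $|\sigma_t|^2$ given $x$. Taking the product and integrating over the positions, we get
\[
\int\e^{Y^\omega}g_t^{\otimes N}\le2\Big(1+Ch^2\int|\sigma_t|^2g_t\Big)^N\le2\e^{C\HH}.
\]
Since $|\sigma_t|/N\le C$, we also have
\[
\int\e^{Y^0}g_t^{\otimes N}\le\Big(1+\frac CN\int|\sigma_t|g_t\Big)^N\le\e^{C\sqrt\HH}.
\]
This proves \eqref{eq:expmom}.

\medskip\noindent\emph{Step 4: Gr\"onwall's lemma along trajectories.}
Evaluate these quantities at $Z_N(t)$, and put
\[
D_t=\big(\E_\omega(Y^\omega-\ell(t))_+^2\big)^{1/2}+(Y^0-\ell(t))_+ .
\]
By \eqref{eq:change}, \eqref{eq:expmom} and \eqref{eq:tail}, we have $\E D_t^2\le C\HH^2$. Next, Lemma \ref{lem:stab} ii) and \eqref{eq:radial} give
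\[
\max_i|b_i^\omega|\le C\disc(\mu(t),f_t)+\frac CN+C\sup_{B\text{ ball}}\Big|\frac1N\sum_j\omega_jv_j\one_B(x_j)\Big|.
\]
By Proposition \ref{prop:vc} ii), it follows that
\[
\big(\E_\omega(\Lambda^\omega)^2\big)^{1/2}\le C\Lambda_t,\qquad\text{where}\quad\Lambda_t=1+\sqrt N\,\disc(\mu(t),f_t).
\]
The Cauchy--Schwarz inequality in $\omega$ turns \eqref{eq:X} into
\[
|X_t|\le C\Lambda_t\big(\ell_+(t)+D_t\big).
\]
Inserting this in \eqref{eq:ell} and applying Gr\"onwall's lemma, we find, almost surely,
\[
\sup_{t\le T}\ell_+(t)\le\Big(\ell_+(0)+C+C\int_0^T\Lambda_tD_t\de t\Big)\exp\Big(C\int_0^T\Lambda_t\de t\Big).
\]
By \eqref{eq:discJ}, $\|\Lambda_t\|_\psi\le C$ for every $t$. So $\Lambda_t$ and the exponential factor have moments of every order, bounded uniformly in $N$. H\"older's inequality, \eqref{eq:l0} and the bound on $\E D_t^2$ give $\E\sup_{t\le T}\ell_+(t)\le C\HH$. This completes the proof.\qed

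\end{document}
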